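# The rank distance between structured matrix pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all canonical forms of regular pencils, including the sign characteristic, that can be obtained from a given regular structured pencil by a structure-preserving perturbation of rank at most r. The result covers Hermitian, symmetric, alternating and palindromic pencils over ℝ and ℂ, with no genericity assumption. We give a local–global criterion valid for all these structures and deduce explicit formulas for the minimal rank. The method also solves the problem for H-selfadjoint, H-symmetric, Hamiltonian and H-skew-symmetric matrices.

## 1. Introduction

Let F be ℝ or ℂ, and let K = F(λ). The rank of a pencil A+λB is its rank over K. We consider three structures:

- **(Her)** F = ℂ, and A, B are Hermitian.
- **(Sym)** A, B are symmetric.
- **(Even)** A is symmetric and B is skew-symmetric.

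Let ∗ denote transposition combined with the following involution of K: conjugation of coefficients in (Her), the identity in (Sym), and λ ↦ −λ in (Even). A pencil is *structured* if $L^*=L$. For regular structured n×n pencils L and M, put

$$d(L,M)=\min_{P\in GL_n(F)}\operatorname{rank}(P^*MP-L).$$

A structured perturbation of rank at most r can give L the canonical form of M exactly when d(L,M) ≤ r.

The other usual structures reduce to these by multiplication by i, the substitution λ ↦ iλ, reversal and Cayley transforms. These operations preserve rank and commute with congruence. Skew-Hermitian, ∗-alternating and ∗-(anti)palindromic pencils reduce to (Her). ⊤-odd and ⊤-(anti)palindromic pencils reduce to (Even).

### Previous results

For z ∈ ℂ∪{∞} and k ≥ 0, let $c_k(z)$ be the number of Jordan blocks of L at z of size greater than k, minus the same number for M. Put

$$\tau=\max_{z,k}|c_k(z)|.$$

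Without structure, the problem is solved: *the minimum of rank(PMQ−L) over invertible constant P, Q equals τ.* For matrices this is due to Thompson [14] in rank one, and to Silva [13] and Zaballa [17] in general. For regular pencils it is due to Baragaña and Roca [1]. Their theorem also gives d = τ for skew-symmetric pencils, since these are congruent to pencils $\left[\begin{smallmatrix}0&D\\-D^\top&0\end{smallmatrix}\right]$ [15].

With structure, the theory has concentrated on *generic* perturbations. Mehl, Mehrmann, Ran and Rodman [8] and Batzke, Mehl, Ran and Rodman [3] treated matrices. Batzke [2] treated perturbations of pencils of rank one and special ones of rank two. De Terán, Mehl and Mehrmann [4] found the generic partial multiplicities for complex structured pencils in every rank, and left the real case and the sign characteristic open. Mehl [7] recently obtained the generic result for symplectic matrices. To my knowledge, the set of all attainable canonical forms had not been determined for (Her), (Sym) or (Even), apart from special cases such as the classical one of Hermitian matrices.

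### The result

Two further invariants are needed.

**The invariant κ.** Let L = A+λB and M be Hermitian or real symmetric. A *side* ξ = θ± is a point θ ∈ ℝ/2πℤ together with a direction of approach. Its antipode is ξ′ = (θ+π)±. As t ↓ 0, each eigenvalue of A cos(θ±t) + B sin(θ±t) is asymptotic to $ct^j$ with c ≠ 0. Let $P_k^L(\xi)$ and $N_k^L(\xi)$ count the positive and the negative eigenvalues with j ≤ k. These numbers depend only on the canonical form of L. Set

$$w(\xi)=\max_{k\ge0}\,\max\{0,\;P_k^M(\xi)-P_k^L(\xi),\;N_k^L(\xi)-N_k^M(\xi)\}.$$

An *alternating system* consists of an odd number m of sides ξ₁,…,ξₘ that strictly alternate with their antipodes around the circle. Let κ be the largest of the integers

$$w(\xi)+w(\xi')\qquad\text{and}\qquad\Big\lceil\frac{2}{m+1}\sum_{i=1}^m w(\xi_i)\Big\rceil,$$

over all sides and all alternating systems.

**The invariant ν.** In case (Sym), call k ≥ 0 *tight at z* if $|c_k(z)|=\tau$. Let $b_k(z)$ be the total number of Jordan blocks of L and M at z whose size is odd and at most k. Let z range over ℂ∪{∞} if F = ℂ, and over ℂ∖ℝ if F = ℝ. Put ν = ∞ if at some z two tight indices give $b_k(z)$ different parities. Otherwise let ν be the number of z that have a tight k with $b_k(z)$ odd.

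**Theorem A.** *Let L and M be regular structured pencils of the same size.*

1. *(Even) over ℂ: d = τ.*
2. *(Sym) over ℂ: d = τ if ν ≤ τ, and d = τ+1 otherwise.*
3. *(Her): d = max(τ,κ).*
4. *(Even) over ℝ: d = max(τ,κ), where κ is computed for the Hermitian pencils L(iλ) and M(iλ).*
5. *(Sym) over ℝ: d = τ if κ ≤ τ, ν ≤ τ, and $2\sum_i w(\xi_i)+\nu\le(m+1)\tau$ for every alternating system. Otherwise d = max(τ+1,κ).*

**Example 1.** Let L = diag(λ−a) with a = 3,4,5,6,11,12, and let M = diag(λ−b) with b = 1,2,7,8,9,10. Here τ = 1, and comparing inertia at any single λ gives only d ≥ 2. The points 2.5, 6.5, 10.5 give an alternating system with w = 2,2,2, and in fact d = 3. Thus different parts of the spectrum obstruct each other.

**Example 2.** Let L and M be real symmetric of size 4. Suppose L has simple eigenvalues ±i, ±2i, and M has Jordan blocks of size two at ±i. Then τ = 1, κ = 0 and ν = 2. The distance is 1 as Hermitian pencils and 2 as real symmetric pencils.

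Singular pencils and polynomials of higher degree are not treated here.

## 2. A uniform criterion

A *place* p is an orbit of closed points of $\mathbb P^1_F$ under the involution. Let $O_p\subset K_p$ be the completed local ring and its ring of fractions. There are four types of places.

- **Split:** the orbit has two points, and $O_p$ is a product of two rings exchanged by ∗.
- **Ramified:** the points 0 and ∞ in (Even).
- **Real:** the points of ℝ∪{∞} in (Her) and in real (Sym), and the points λ²+a² = 0, a > 0, in real (Even).
- **Complex:** the remaining points in (Sym).

Choose a uniformizer t with $t^*=t$, except at ramified places, where $t=\lambda^{\pm1}$ and $t^*=-t$. Put $t_0=1$, $t_1=t$ and $t_{k+2}=t^*t\,t_k$. Put $\delta_p=1$ at finite places and $\delta_\infty=\lambda^{-1}$. For a pencil L, the matrix $L_p=\delta_pL$ has entries in $O_p$ and satisfies $L_p^*=\pm L_p$.

We use the standard Jordan splitting of forms over a complete discrete valuation ring in which 2 is invertible; see [10, §§91–92] and [5]. It expresses $L_p$, up to congruence over $O_p$, as a direct sum of *blocks* $t_k\alpha$. Here α = ±1, except at a ramified place when $L_p/t_k$ is skew-Hermitian. In that case $\alpha=J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$.

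The numbers of blocks of each kind are a complete invariant. The signs matter exactly at real places and at ramified places with F = ℝ. In particular, direct summands can be cancelled. The positive exponents k are the partial multiplicities, and their signs encode the sign characteristic.

At a non-split place, let $\|X\|_p$ be the dimension of the anisotropic part of a form X over $K_p$. By Springer's theorem [12, Ch. 6], it is the sum of a contribution from the even exponents and one from the odd exponents. Each contribution is the absolute value of the sum of the signs of the scalar blocks if signs matter, and the number of scalar blocks modulo 2 otherwise. At split places put $\|X\|_p=0$.

Let $L_{p,k}$ be the sum of the blocks of $L_p$ of exponent at most k, including exponent zero. Then $c_k(p)=\dim M_{p,k}-\dim L_{p,k}$.

**Theorem B.** *We have d(L,M) ≤ r if and only if there is a regular structured r×r pencil ε such that, for all places p and all k ≥ 0,*

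$$|c_k(p)|+\big\|L_{p,k}\oplus\varepsilon_p\oplus(-M_{p,k})\big\|_p\le r.\tag{★}$$

**Theorem C.** *Let ε be a regular structured r×r pencil that is constant or λ times a constant, and let a ∈ {∞,0} be its eigenvalue. Suppose the coefficients L(a) and M(a) are invertible and congruent. Then M is congruent to $L+V\varepsilon V^*$ for some $V\in F^{n\times r}$ if and only if (★) holds for all p ≠ a and all k.*

Applied to λH−HA, Theorem C solves the problem for H-selfadjoint, H-symmetric and Hamiltonian matrices A, with prescribed bounds on the rank or inertia of the perturbation. Applied to H−λHA, it solves it for H-skew-symmetric matrices. In $\mathfrak{sp}_n(\mathbb C)$, and in $\mathfrak{so}_n(\mathbb C)$ for even r, the condition is simply τ ≤ r.

The proof follows the arithmetic theory of quadratic forms. Condition (★) is a two-sided analogue of O'Meara's criterion for local representations [9], and Section 5 adapts Kneser's neighbouring lattices [6].

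## 3. Necessity

**Lemma 1.** *Suppose $M=L+V\varepsilon V^*$, where V has entries in K and ε is a regular structured r×r pencil. Then (★) holds.*

*Proof.* At split places this is the unstructured bound τ ≤ r. Let p be non-split.

Write $L_p=L'+L''$, where L′ is congruent to $L_{p,k}\oplus0$ and $L''\equiv0 \bmod t^{k+1}$. Restrict $L'+V\varepsilon_pV^*$ to the summand of $O_p^n$ that carries $M_{p,k}$. The restriction is $M_{p,k}-X$ with $X\equiv0\bmod t^{k+1}$. It is congruent to $M_{p,k}$ through the convergent binomial series $(I-M_{p,k}^{-1}X)^{1/2}$.

Hence $M_{p,k}$ embeds isometrically in $L_{p,k}\oplus\varepsilon_p$ over $K_p$. Its orthogonal complement has dimension $r-c_k(p)$ and is Witt equivalent to the form in (★). Exchanging L and M and replacing ε by −ε gives the bound $r+c_k(p)$. ∎

By the structured Kronecker form [15, 11], any structured pencil E is congruent to the direct sum of a regular pencil and blocks $\left[\begin{smallmatrix}0&D^*\\D&0\end{smallmatrix}\right]$. Over K, the nondegenerate part of such a block is a sum of copies of $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. So if rank E ≤ r, then $E=V\varepsilon V^*$ as in Lemma 1, after padding ε with an identity matrix. This proves necessity in Theorems B and C.

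Lemma 1 also determines the signs for the usual generic pattern of multiplicities, as [3, 8] did for matrices.

**Corollary.** *Suppose a structured perturbation of rank r removes exactly the r largest partial multiplicities at p and leaves the others unchanged. Then the signed Jordan blocks of M at p form a subcollection of those of L.*

*Proof.* Let ρ be the smallest removed multiplicity, removed j times. For k < ρ we have $c_k=r$, so the form in (★) is hyperbolic. Thus the signed blocks of sizes 1,…,ρ−1 agree. Since $c_\rho=r-j$, the sums of the signs in size ρ differ by at most j, while the numbers of blocks differ by exactly j. ∎

## 4. Local solutions

A *local solution* at p is a matrix $V_p\in O_p^{n\times r}$ such that $L+V_p\varepsilon V_p^*$ is congruent to M over $O_p$.

Call ε *reduced at p* if $\varepsilon_p$ has only the exponents 0 and 1 and its part of exponent 1 is anisotropic. At a split place we require that part to be empty.

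**Lemma 2.** *Suppose τ ≤ r, ε is reduced at p, and (★) holds at p. Then a local solution exists.*

*If p is real or complex and $\varepsilon_p$ is not invertible over $O_p$, the solution can be chosen so that, in suitable bases,*

$$L_p=L'\oplus L'',\qquad \varepsilon_p=(\pm t)\oplus\varepsilon'',\qquad V_p=V'\oplus V''.$$

*Proof.* At a split place, congruence amounts to equivalence of matrices over one factor of $O_p$. By [1], some matrix equivalent to $M_p$ differs from $L_p$ by rank at most r. This difference factors through the invertible matrix $\varepsilon_p$, which gives a solution.

Now let p be non-split, and drop the subscript p.

*Five moves.* Write (X,Y) ∈ R(a,b,γ) if the following holds after congruences over O. Deleting the last a rows and columns of X, and the last b of Y, leaves matrices of equal size with

$$Y^\circ=X^\circ+V\gamma V^*,\qquad V\text{ integral}.$$

Let X and Y be integral. Let α = ±1 if they are Hermitian, and α = J if they are skew-Hermitian. If a ≥ 1, let $X^+=\left[\begin{smallmatrix}X^\circ&u\\\pm u^*&g\end{smallmatrix}\right]$ be the next leading submatrix of X, and let e be its last coordinate vector. Assume (X,Y) ∈ R(a,b,γ).

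**(1)** *If α = ±1 and γ = γ′⊕(−α), then (X, Y⊕α) ∈ R(a, b+1, γ′).*

Restrict $Y^\circ\oplus\alpha$ to the graph of $x\mapsto v^*x$, where v is the last column of V.

**(2)** *If α = ±1 and a ≥ 1, then (X, Y⊕α) ∈ R(a−1, b, γ⊕α).*

Choose s ∈ {1,2} so that β = (s+αg/s)/2 is a unit. For the columns y = (αu/s; β−s) and y′ = (αu/s; β), we have

$$X^++\alpha yy^*=(X^\circ\oplus0)+\alpha y'y'^*.$$

After adding $V\gamma V^*\oplus0$, the right side is congruent to $Y^\circ\oplus\alpha$.

**(3)** *If α = J and a ≥ 1, then (X, Y⊕J) ∈ R(a−1, b+1, γ).*

With y = (u; g/2) we have $X^+=(X^\circ\oplus0)+ye^*-ey^*$. Restrict $Y^\circ\oplus J$ to the image of $x\mapsto(x^\circ,y^*x,e^*x)$, where $x^\circ$ omits the last coordinate. This image is a direct summand of corank one.

**(4)** *Always (X, Y⊕α) ∈ R(a, b+dim α, γ).* Moreover, γ may be enlarged by adding zero columns to V.

**(5)** *If a, b ≥ 1, then (X,Y) ∈ R(a−1, b−1, γ⊕U), where $U=\left[\begin{smallmatrix}0&1\\\pm1&0\end{smallmatrix}\right]$.*

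Indeed, a form supported on the last row and column equals $ye^*\pm ey^*$ for some integral y.

Exchanging X with Y and a with b, and replacing γ by −γ, gives the corresponding moves that enlarge X.

*The construction.* Cancel all blocks common to L and M. This does not affect (★). Starting from empty X and Y, transfer the blocks of L to X and those of M to Y, one at a time, in order of decreasing exponent.

Let $\tilde L$ and $\tilde M$ consist of the blocks not yet transferred. Put $c=\dim\tilde M-\dim\tilde L$, and let γ be the anisotropic part of $\tilde L\oplus\varepsilon\oplus(-\tilde M)$. At every stage,

$$|c|+\dim\gamma\le r.\tag{4.1}$$

Between two exponents this is (★), and at the very end it is trivial. Within one exponent there are two cases.

- Suppose the blocks are scalar and their signs matter. The left side is a constant plus |c|+|σ| = max(|c+σ|, |c−σ|), where σ is the sum of signs for the current parity. Blocks of one sign change only c+σ, and blocks of the other sign change only c−σ. Both changes are monotone, because common blocks were cancelled. So the left side is bounded by its values at the two ends.
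- Otherwise all blocks of this exponent belong to one pencil, so c is monotone. The contribution of the current parity to dim γ is 0 or 1, and the left side of (4.1) is congruent to r modulo 2. Again (4.1) follows from its validity at the two ends.

While treating exponent k, write γ diagonally with entries $\pm t_k$ and $\pm t_{k+1}$. On passing to exponent k−1, replace $t_{k+1}$ by $t_{k-1}$ and multiply the corresponding columns of V by t. We maintain the property

$$(X,Y)\in R(a,b,\gamma),\qquad a+b+\dim\gamma\le r.$$

It holds initially with a = b = 0. By symmetry, suppose the next block $t_k\alpha$ belongs to M. Divide all forms by $t_k$; they remain integral.

- If α is scalar and γ⊕α is isotropic, then γ has a diagonal entry congruent to −α. Use (1).
- Otherwise, if a ≥ 1, use (2) or (3).
- Otherwise use (4), adjoining α to γ if it is scalar.

The first two options preserve a+b+dim γ. After the third we have a = 0 and b = |c|, so (4.1) gives the required bound.

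At the end a = b, and γ is the anisotropic part of ε, written with exponents 0 and 1. Since ε is reduced, it is congruent over O to the direct sum of γ and (r−dim γ)/2 ≥ a copies of U. Applying (5) a times gives a local solution.

At a real or complex place, move (3) never occurs. Before (5) is applied, the data are therefore a direct sum of pieces with a+b+dim γ = 1: moves (1) and (2) act on a single piece, and (4) creates two new pieces. Move (5) does not touch a piece that carries an entry ±t of γ. This proves the last assertion. ∎

## 5. A lemma on vector bundles

A *bundle* Λ in $K^r$ is a family of lattices $\Lambda_p\subset K_p^r$, equal to $O_p^r$ for almost all p. Its sections are the vectors of $K^r$ lying in every $\Lambda_p$. Write h(Λ) for the dimension of the space of sections.

By the Birkhoff–Grothendieck theorem, $\Lambda\cong\bigoplus\mathcal O(a_i)$. So if deg Λ = −r, then $h(\Lambda)=\dim\operatorname{Hom}(\Lambda,\mathcal O(-2))$, and h(Λ) = 0 means $\Lambda\cong\mathcal O(-1)^r$.

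Call a matrix over $K_p$ *modular* if it is a scalar multiple of a matrix in $GL_r(O_p)$. Given $\Phi=\Phi^*\in GL_r(K)$, call Λ *modular* if the Gram matrix of Φ on each $\Lambda_p$ is modular.

**Lemma 3.** *Let G′ ⊂ G be bundles of degrees −r and 0. Put $\Lambda^1=(\delta_pG_p)_p$ and $\Lambda^2=G'$. Suppose that $\Lambda^2=f\Lambda^1$ for some $f\in K^\times$, or that Λ¹ and Λ² are not both modular. Then there are isometries $\sigma_p$ of $(K_p^r,\Phi)$, almost all equal to the identity, such that*

$$h(\sigma\Lambda^1)=h(\sigma\Lambda^2)=0.$$

*Proof.* For r = 1 there is nothing to prove, so let r ≥ 2. In case (Sym) we extend scalars to ℂ and check at the end that the construction can be made real.

*Steps.* Exclude ∞ and the finitely many places where a bundle under consideration differs from $O_p^r$ or where $\Phi\notin GL_r(O_p)$. Let $z^\dagger$ be $\bar z$, z or −z in the cases (Her), (Sym) or (Even). A *step* is given by a scalar z that is not excluded and a nonzero constant vector v.

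In (Her) and (Even) we require $z^\dagger\ne z$. The step allows a simple pole at z with residue proportional to v, and imposes the condition $v^*\Phi(z^\dagger)s(z^\dagger)=0$ at $z^\dagger$. The two new lattices are dual to each other, so the step is induced by an isometry at this split place.

In (Sym) we require $v^\top\Phi(z)v=0$. The new lattice at z consists of the series

$$s=\frac{av}{\lambda-z}+s_0+O(\lambda-z)\quad\text{with}\quad v^\top\Phi(z)s_0+\tfrac a2\,v^\top\Phi'(z)v=0.$$

This step is also induced by an isometry. Lift v to the first vector of a hyperbolic pair in $O_p^r$, and multiply the two vectors of the pair by $(\lambda-z)^{-1}$ and λ−z.

Let 𝒳 be the variety of steps, regarded as a real variety in (Her). It is irreducible, except in (Sym) when r = 2 and Φ is isotropic over ℂ(λ).

Let Λ have degree −r. Among m-tuples of steps at distinct places, those that produce h = 0 form a Zariski open set $\Omega_m(\Lambda)\subset\mathcal X^m$. Indeed, the new sections have the form $\tilde s/\prod_j(\lambda-z_j)$. Here $\tilde s$ lies in the fixed space of sections of Λ(m·∞) and satisfies linear conditions that depend algebraically on the steps.

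**(a) Lowering h.** Suppose h(Λ) > 0. Choose a section s ≠ 0 and a homomorphism $\varphi\ne0$ from Λ to $\mathcal O(-2)$. A step lowers h by one if

$$v^*\Phi(z^\dagger)s(z^\dagger)\ne0\quad\text{and}\quad\varphi_z(v)\ne0.\tag{5.1}$$

To see this, let Λ⁻ be the intersection of the old and new bundles. It has colength one in each. The first condition gives h(Λ⁻) = h(Λ)−1. By Riemann–Roch, Λ⁻ and Λ then have the same homomorphisms to $\mathcal O(-2)$. The second condition says that φ does not extend to the new bundle. So h drops by one, and the new sections are exactly those of Λ⁻.

Each condition in (5.1) defines a nonempty open subset of 𝒳.

**(b) Keeping h = 0.** Suppose h(Λ) = 0. Choose a basis of $K^r$ in which $\Lambda_p=\delta_pO_p^r$ for all p, and write Φ in this basis. After m steps, the sections are the sums $\sum_j a_jv_j/(\lambda-z_j)$ with Ca = 0, where

$$C_{ij}=\frac{v_i^*\Phi(z_i^\dagger)v_j}{z_i^\dagger-z_j}.$$

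In (Sym) the diagonal entries are instead $C_{ii}=\frac12v_i^\top\Phi'(z_i)v_i$.

*Two suitable steps preserve h = 0.* Let $z_2\to z_1^\dagger$, with $v_1^*\Phi(z_1^\dagger)v_2$ having a nonzero limit. Then $C_{12}C_{21}$ is unbounded while $C_{11}C_{22}$ stays bounded. So det C is not identically zero.

*If Λ is not modular, then one or three suitable steps preserve h = 0.* One step suffices unless $C_{11}$ vanishes identically, which is impossible in (Her).

In (Sym), $C_{11}\equiv0$ says that Φ′(z) vanishes on the quadric of Φ(z). Hence Φ′(z) is proportional to Φ(z) for all z. So Φ is a scalar function times a constant matrix, and Λ is modular.

In (Even), $C_{11}\equiv0$ says that the bilinear forms $\omega_i=\Phi(-z_i)$ are alternating. Take m = 3, clear denominators in det C, and specialize to $z_3=z_2$. Up to sign, the result is

$$\omega_2(v_2,v_3)\big[\omega_1(v_1,v_3)\,\omega_2(v_1,v_2)-\omega_1(v_1,v_2)\,\omega_2(v_1,v_3)\big].$$

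If this vanishes identically, then ω₁(v,·) is proportional to ω₂(v,·) for every v. Thus all values of Φ are proportional, and again Λ is modular.

**(c) The irreducible case.** By (a), some $\Omega_m(\Lambda)$ is nonempty. By (b), $\Omega_m(\Lambda)$ is then nonempty for all large m of one parity. Steps preserve modularity, so if Λ is not modular this holds for all large m.

Under either hypothesis of the lemma, $\Omega_m(\Lambda^1)$ and $\Omega_m(\Lambda^2)$ are therefore both nonempty for some m. They intersect, because $\mathcal X^m$ is irreducible.

For real (Sym), the tuple must consist of real steps and conjugate pairs of steps. If Φ(z) is indefinite at some admissible real z, then 𝒳 has a smooth real point. Its real points are then Zariski dense, and we are done.

Otherwise Φ is anisotropic over ℝ(λ). A modular Λ of degree −r then has h = 0 already, since for a real section s the function $s^\top\Phi s$ is a section of a line bundle of degree −2. So both open sets are nonempty for all large even m. Tuples of conjugate pairs are Zariski dense in $\mathcal X^m$, which finishes this case.

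**(d) The reducible case.** Now r = 2, and Φ has two isotropic lines ℓ₁, ℓ₂ over ℂ(λ). They give the two components 𝒳₁, 𝒳₂ of 𝒳. Put $d_i(\Lambda)=\deg(\Lambda\cap\ell_i)$. Then d₁+d₂ ≤ −2, and equality implies that Λ is modular. A step in 𝒳₁ changes (d₁,d₂) by (1,−1), and a step in 𝒳₂ changes it by (−1,1).

Since G′ has colength two in G, we have $|d_i(\Lambda^1)-d_i(\Lambda^2)|\le1$. Either hypothesis of the lemma now gives

$$d_1(\Lambda^a)+d_2(\Lambda^b)\le-2\qquad(a,b\in\{1,2\}).$$

So, after some steps of one type, we may assume d₁, d₂ ≤ −1 for both bundles. If F = ℝ and the two lines are conjugate, then d₁ = d₂ and no such steps are needed.

From now on use double steps, from 𝒳₁×𝒳₂. They preserve d₁ and d₂. We claim that some double step lowers h whenever h > 0.

A nonzero section s lies in neither line. So (5.1) holds generically on both components, with φ = s∧(·). The first step therefore lowers h. If h is still positive, the remaining sections are old ones, and the second step lowers h again.

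If h has become zero, then d₂ ≤ −2 at this stage. So in the basis of (b), a vector v(λ) spanning ℓ₂ has nonconstant direction. Hence $v^\top\Phi'v=-2v^\top\Phi v'\not\equiv0$, and a generic second step preserves h = 0. This proves the claim.

The two steps in (b) are of opposite types, so some double step preserves h = 0. Thus for large m both bundles give nonempty open subsets of the irreducible variety $(\mathcal X_1\times\mathcal X_2)^m$. If F = ℝ, real steps are Zariski dense when the lines are real, and conjugate pairs are Zariski dense when the lines are conjugate. ∎

## 6. From local to global solutions

**Lemma 4.** *Let L be a regular structured n×n pencil.*

1. *The natural map $F^n\to\bigoplus_pO_p^n/L_pO_p^n$ is bijective.*
2. *If Y and Z are integral at p and $Y'=Y+L_pZ$, then $Y'^*L^{-1}Y'-Y^*L^{-1}Y$ has entries in $\delta_pO_p$.*
3. *If a structured pencil M is congruent to L over every $O_p$, then it is congruent to L over F.*

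*Proof.* A rational function that lies in every $\delta_pO_p$ is zero. Applied to the entries of $L^{-1}x$, this gives injectivity in (1), and both sides have dimension n. Part (2) follows by expanding.

For (3), write $M^{-1}=Y_p^*L^{-1}Y_p$ with $Y_p\in GL_n(O_p)$. By (1), there is a constant Y whose columns agree with those of $Y_p$ modulo $L_pO_p^n$ for all p. By (2), $Y^*L^{-1}Y=M^{-1}$. ∎

**Proposition 5.** *Let ε be a regular structured r×r pencil, r ≥ 1, with a local solution $V_p$ at every place. Put*

$$\Phi_p=\varepsilon^{-1}+V_p^*L^{-1}V_p.$$

*Assume one of the following.*

*(i) ε is a scalar polynomial times a constant matrix.*

*(ii) For some p, the matrices $\Phi_p$ and $\varepsilon\Phi_p\varepsilon$ are not both modular.*

*Then M is congruent to $L+V\varepsilon V^*$ for some $V\in F^{n\times r}$.*

*Proof.* Define

$$\mathcal B(V)=\begin{bmatrix}L&V\\V^*&-\varepsilon^{-1}\end{bmatrix}.$$

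The two Schur complements of $\mathcal B(V_p)$ show that $L\oplus(-\Phi_p)\cong M\oplus(-\varepsilon^{-1})$ over $K_p$. They also give

$$\det\Phi_p=\text{unit}\cdot\frac{\det M}{\det L\,\det\varepsilon}.\tag{6.1}$$

*A global form.* Let Ψ be the anisotropic part of L⊕ε⊕(−M) over K. Then dim Ψ ≡ r mod 2, and Ψ is Witt equivalent to $\Phi_p$ at each non-split place.

Suppose dim Ψ > r. The fixed field of ∗ is a rational function field over ℝ or ℂ. Over this field, $x^*\Psi x$ is a quadratic form of dimension at least three that is isotropic over every completion. Over ℂ(x), every form of dimension at least three is isotropic, by Tsen's theorem. Over ℝ(x), such a form is isotropic if it is indefinite at almost all real points, by Witt's theorem [16]. Either way we have a contradiction.

Adding hyperbolic planes to Ψ therefore gives $\Phi=\Phi^*\in GL_r(K)$ with

$$\Phi=g_p^*\Phi_pg_p,\qquad g_p\in GL_r(K_p),$$

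at all places. At split places this holds because all nondegenerate forms of a given size are isometric. For almost all p both forms lie in $GL_r(O_p)$, and we take $g_p\in GL_r(O_p)$.

*Normalizing the $g_p$.* Define bundles by $G_p=g_p^{-1}O_p^r$ and $G'_p=g_p^{-1}\varepsilon_pO_p^r$. A rational function has as many zeros as poles, so (6.1) gives deg G = 0. Hence deg G′ = −r.

Each of (i) and (ii) gives the hypothesis of Lemma 3. Replace $g_p$ by $g_p\sigma_p^{-1}$. Then G is trivial and G′ has no nonzero sections. Consequently the map $s\mapsto(g_ps)_p$, from the sections of G to $\bigoplus_p O_p^r/\varepsilon_pO_p^r$, is injective. Both spaces have dimension r, so it is bijective.

By Lemma 4(1), the classes of the coordinate vectors form a basis of the target. Take their preimages as a new basis of $K^r$. In this basis,

$$g_p=I+\varepsilon_pZ_p\in GL_r(O_p),\qquad Z_p\text{ integral}.$$

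*The perturbation.* By Lemma 4(1), there is a constant V with $V=V_pg_p+L_pY_p$ and $Y_p$ integral, for all p. We have

$$\Phi=g_p^*\varepsilon^{-1}g_p+(V_pg_p)^*L^{-1}(V_pg_p).$$

By Lemma 4(2), applied to ε and to L, the matrix $\Phi-\varepsilon^{-1}-V^*L^{-1}V$ has entries in every $\delta_pO_p$. Hence it is zero.

Put $T=\left[\begin{smallmatrix}I&\delta_pY_p\\0&g_p\end{smallmatrix}\right]$. Then $T^*\mathcal B(V_p)T=\mathcal B(V)$, because both sides have the same first block row and the same Schur complement −Φ. With D = I⊕ε,

$$D^{-1}TD=\begin{bmatrix}I&Y_p\varepsilon_p\\0&I+Z_p\varepsilon_p\end{bmatrix}\in GL_{n+r}(O_p).$$

For any integral W, block elimination shows that $D^*\mathcal B(W)D$ is congruent over $O_p$ to $(L+W\varepsilon W^*)\oplus(-\varepsilon)$. Therefore

$$(L+V\varepsilon V^*)\oplus(-\varepsilon)\cong M\oplus(-\varepsilon)$$

over every $O_p$. Cancel −ε and apply Lemma 4(3). ∎

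## 7. Sufficiency in Theorems B and C

For r = 0, the hypotheses say that L and M have the same blocks at every place, and Lemma 4(3) applies. Let r ≥ 1.

**Theorem C.** Lemma 2 gives local solutions at all p ≠ a, and $V_a=0$ is a local solution at a. Apply Proposition 5(i). ∎

**Theorem B.** We first replace ε by a more convenient pencil.

*Reduction.* We claim that ε = A+λB is Witt equivalent over K to a regular structured pencil ε′, of size r′ ≤ r, that is reduced at every place.

Suppose ε is not reduced at p. Then $O_p^r/\varepsilon_pO_p^r$ has a nonzero submodule on which $x^*\varepsilon_p^{-1}y$ is integral. One can take $t^{k-1}$ times a block of exponent k ≥ 2, or the span of an isotropic vector in exponent one, or one of the two components at a split place.

Let $S\subset F^r$ correspond to this submodule under Lemma 4(1). For x, y ∈ S, the function $x^*\varepsilon^{-1}y$ lies in every $\delta_qO_q$, so it vanishes.

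Choose λ₀ ∈ F with ε(λ₀) invertible. The identity

$$\frac{x}{\lambda-\lambda_0}+B\varepsilon(\lambda_0)^{-1}x=\frac{\varepsilon(\lambda)\,\varepsilon(\lambda_0)^{-1}x}{\lambda-\lambda_0}$$

shows that S is invariant under $B\varepsilon(\lambda_0)^{-1}$. Put $S'=\varepsilon(\lambda_0)^{-1}S$. Then ε maps S′⊗K onto S⊗K. So S′ is totally isotropic, and its orthogonal complement is spanned by constant vectors.

The induced form on $S'^\perp/S'$ is a smaller regular structured pencil that is Witt equivalent to ε. Iterating proves the claim.

*Padding.* Restore the size r by adding (r−r′)/2 blocks of the form

$$\begin{bmatrix}0&(\lambda-a)^*\\\lambda-a&0\end{bmatrix}\ \text{in (Her) and (Even)},\qquad\begin{bmatrix}\lambda-a&1\\1&a-\lambda\end{bmatrix}\ \text{in (Sym)}.$$

Choose the parameters a ∈ F so that the new eigenvalues are simple and are not eigenvalues of L, M or ε′. They lie at split or complex places, and each block is hyperbolic over $K_p$ away from its own eigenvalues. Call the resulting pencil ε again.

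Away from the new eigenvalues, ε is reduced and satisfies (★), so Lemma 2 gives local solutions. At a new eigenvalue, $L_p$ and $M_p$ are invertible over $O_p$ and signs do not matter. So $V_p=0$ is a local solution there.

*The hypothesis of Proposition 5.* If a block was added, then r ≥ 2 and $\Phi_p=\varepsilon^{-1}$ is not modular at a new eigenvalue. So (ii) holds.

Otherwise ε is reduced everywhere. If it has only one eigenvalue in ℂ∪{∞}, then (i) holds, because that eigenvalue is semisimple.

If it has several eigenvalues, then one of them lies at a real or complex place p, since in (Even) a reduced pencil does not have the eigenvalue 0. Its multiplicity μ satisfies 0 < μ < r. By the last assertion of Lemma 2, $\Phi_p$ has a 1×1 direct summand f, and $\varepsilon_p\Phi_p\varepsilon_p$ has the summand t²f. If both matrices were modular, the valuations of their determinants would differ by 2r. They differ by 2μ, so (ii) holds.

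Proposition 5 now gives d(L,M) ≤ r. ∎

## 8. Proof of Theorem A

At a non-split place, the left side of (★) is congruent to r modulo 2.

**Part 1.** In complex (Even) we have $\|\cdot\|_p\le1$ at every place. So for any ε, condition (★) is equivalent to τ ≤ r.

**Part 2.** At a complex place we have $\|\cdot\|_p\le2$. So (★) is automatic when $|c_k(z)|<r$. When $|c_k(z)|=r$, it says that the algebraic multiplicity of z in ε has the parity of $b_k(z)$.

Hence r = τ+1 is always feasible, while r = τ requires ν ≤ τ. If ν ≤ τ, take a diagonal ε with simple eigenvalues at the ν points counted by ν, and with all other eigenvalues outside the spectra of L and M.

**Real places.** Let q(ξ) be the number of positive eigenvalues of ε on the side ξ. Then q(ξ)+q(ξ′) = r. At a real place, $\|X\|_p$ is the larger of the absolute values of the signatures of X on the two sides.

Write $\Delta P=P_k^M-P_k^L$ and $\Delta N=N_k^M-N_k^L$. Then (★) reads

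$$|\Delta P+\Delta N|+|\Delta P-\Delta N-2q+r|\le r.$$

This is equivalent to ΔP ≤ q and −ΔN ≤ q, on the given side and on its antipode. So *(★) holds at all real places exactly when q ≥ w.*

Call an integer-valued step function q on sides a *profile* if q(ξ)+q(ξ′) = r. Let var(q) be half its total variation around the circle, so that var(q) ≡ r mod 2. For the profile of a pencil, var(q) is at most the number of its eigenvalues in ℝ∪{∞}, counted with multiplicity.

**Lemma 6.** *Let ν ≥ 0 be even. A profile q ≥ w with var(q) ≤ r−ν exists if and only if*

$$\nu\le r,\qquad w(\xi)+w(\xi')\le r,\qquad 2\sum_{i=1}^m w(\xi_i)+\nu\le(m+1)r$$

*for all sides and all alternating systems. If w is invariant under θ ↦ −θ, then q can be chosen invariant too.*

*Proof.* An alternating system gives

$$\operatorname{var}(q)\ge\sum_i\big(q(\xi_i)-q(\xi_i')\big)\ge2\sum_iw(\xi_i)-mr.$$

This proves necessity.

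For sufficiency, choose a finite set of angles that contains 0, π/2 and the angles of all eigenvalues in ℝ∪{∞}, and is invariant under both symmetries. On each open arc between consecutive angles, w is constant and is at most its value on either end side. So it suffices to define q on the finitely many sides at these angles. Any jump inside an arc is placed at its midpoint.

Profiles q ≥ w exist: take q = w on the sides within (−π/2, π/2), and extend by q(ξ′) = r−q(ξ). Choose such a profile of least variation, among the invariant ones if invariance is required. If var(q) ≤ 1, then var(q) ≤ r−ν by parity.

Otherwise, consider the maximal runs of sides on which q has a local maximum. The antipodal map exchanges them with the runs of local minima. Maxima and minima alternate, so the number m of maxima is odd.

Suppose q > w throughout one of the maxima. Lower q by one there and raise it by one on the antipodal run. In the invariant case, do the same on the mirror images if they are different runs. No jump grows in absolute value. By minimality none shrinks, so each altered run borders only on altered runs, across jumps of size one. The altered runs, at most four in number, therefore fill the circle. This forces m = 1 and var(q) = 1, a contradiction.

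So each maximum contains a side ξᵢ with q(ξᵢ) = w(ξᵢ). These sides form an alternating system, and

$$\operatorname{var}(q)=2\sum_iw(\xi_i)-mr\le r-\nu.\qquad∎$$

**Part 3.** Every profile with var(q) ≤ r comes from a real symmetric r×r pencil. For each antipodal pair of unit jumps, take a real 1×1 pencil that changes sign there in the required direction. Then add (r−var(q))/2 copies of $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.

By Theorem B and Lemma 6 with ν = 0, we have d ≤ r exactly when τ ≤ r and κ ≤ r.

**Part 4.** Part 3, applied to L(iλ) and M(iλ), gives the lower bound. For these pencils w is invariant under θ ↦ −θ. So for r = max(τ,κ), there is an invariant profile q ≥ w with var(q) ≤ r.

This profile comes from ε(iλ) for a real pencil ε of type (Even). There are no jumps at 0 or π. Jumps at ±π/2 are produced by blocks ±1. Jumps at ±θ₀ and π±θ₀, with 0 < θ₀ < π/2, are produced by blocks $\left[\begin{smallmatrix}a&\lambda\\-\lambda&a\end{smallmatrix}\right]$ with a = ±tan θ₀. Pad as in Part 3.

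At real places, (★) for ε is the Hermitian inequality just arranged. At ramified places it follows from that inequality, because there $\|\cdot\|_p$ is the absolute value of the signature along the imaginary axis. At split places it follows from τ ≤ r.

**Part 5.** If r > τ, the complex places impose no condition. As in Part 3, such an r is feasible exactly when κ ≤ r.

Let r = τ. As in Part 2, ν must be finite, and ε must have odd multiplicity at the ν non-real points counted by ν. These points come in conjugate pairs, so ν is even. The profile of ε then satisfies var(q) ≤ r−ν, and Lemma 6 gives the stated inequalities.

Conversely, assume these inequalities and take the profile given by Lemma 6. In the construction of Part 3, replace ν/2 of the padding blocks by $\left[\begin{smallmatrix}\lambda-\alpha&\beta\\\beta&\alpha-\lambda\end{smallmatrix}\right]$, where α±iβ runs over those conjugate pairs. This leaves the profile unchanged and meets all parity conditions. Theorem B gives d = τ. ∎
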